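# Wasserstein Robust Filtering and Control with History-Dependent Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study infinite-horizon estimation and output-feedback control of a linear system whose noise may depend arbitrarily on the past, subject to a Wasserstein constraint on its conditional distribution. We first show that the Wasserstein Kalman filter of Shafieezadeh-Abadeh et al. can diverge exponentially, even when the plant is stable and the nominal model is exact. Such plants exist for every positive radius. We then solve the dynamic game. For every radius and every stabilizable and detectable plant, a time-invariant linear controller with no more states than the plant is minimax optimal among all nonlinear policies. It forms a Nash equilibrium with a colored Gaussian noise, and the optimal cost is the value of one semidefinite program whose size is independent of the horizon. Under the ambiguity sets of the original filter, we also obtain a stable constant-gain filter that is minimax optimal among all filters.

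## 1 Introduction

The Kalman filter and the linear-quadratic-Gaussian (LQG) controller combine three properties. They are optimal among all causal policies, they are stable, and they need no more memory than the plant. A robust substitute should retain all three. It should also allow the noise to depend on the past, because an error in the system matrices acts as a disturbance that is a function of the state. Shafieezadeh-Abadeh, Nguyen, Kuhn and Mohajerin Esfahani [1] proposed a filter for this purpose, which solves a static Wasserstein minimax problem at each step. They did not analyze its stability, and it carries no guarantee over the whole horizon, as noted in [2].

Later work on Wasserstein ambiguity obtains the three properties only in part. When the noise terms are independent or uncorrelated over time, linear output feedback is optimal [3, 4, 5], and steady-state filters are available [6]. A single ball around the distribution of the entire noise trajectory admits temporal dependence. Affine policies are then optimal over finite horizons [2, 7], but the optimal infinite-horizon filters and controllers have no finite-dimensional realization [2, 8]. Adversaries that react to the past have been treated under full state information [9], and approximately under output feedback [10]. Martingale and bicausal constraints for estimation appear in [11, 12]. Exact linear matrix inequalities for the synthesis of linear time-invariant controllers, with independent or correlated disturbances, are derived in [13]. Filters and controllers for relative entropy ambiguity were developed in [14, 15].

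In this paper nature chooses the conditional distribution of each noise term after seeing the entire past. The resulting analysis inequalities belong to mixed $\mathcal H_2/\mathcal H_\infty$ theory [16, 17, 18]. In particular, Doyle, Zhou, Glover and Bodenheimer [18] studied linear controllers facing white noise together with a disturbance of bounded power. The linearizing change of variables that we use is taken from [19]. What we add to this theory is that the infimum is attained, that it is the value of a game with a saddle point, and that no nonlinear or infinite-dimensional policy does better.

Our contributions are the following.

- We prove that the filter of [1] can diverge exponentially under the nominal model, and that its covariance recursion need not forget its initial condition (Theorem 2.2).
- We solve the infinite-horizon output-feedback game against history-dependent noise for all radii (Theorems 3.2 and 3.3). To our knowledge, this is the first Wasserstein robust output-feedback controller for temporally dependent noise that is stabilizing, of the order of the plant, and optimal among all policies.
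- We repair the filter of [1] without changing its ambiguity sets (Theorem 4.1). The minimax filter solves the same static problem with a suitably weighted loss.

Appendix A contains the proofs.

**Notation.** We write $\|a\|_\Pi^2=a^\top\Pi a$ and $\langle A,B\rangle=\operatorname{Tr}[A^\top B]$. A square matrix is *stable* if its spectral radius is below one. The type-2 Wasserstein distance is denoted by $\mathbb W$, and $\mathbb B(S,\Sigma)=\mathbb W(\mathcal N(0,S),\mathcal N(0,\Sigma))$. By [20],
$$
\mathbb B^2(S,\Sigma)=\min_Y\Big\{\operatorname{Tr}[S+\Sigma-2Y]:\begin{bmatrix}S&Y\\Y^\top&\Sigma\end{bmatrix}\succeq0\Big\}.\tag{1}
$$
Hence $\mathbb B^2$ is jointly convex, and $\mathbb B^2(\mathbb E aa^\top,\mathbb E bb^\top)\le\mathbb E\|a-b\|^2$ for all square integrable $a,b$. If $S$ is the covariance matrix of a normal vector $(x,y)$, then $\mathcal V(S)=S_{xx}-S_{xy}S_{yy}^\dagger S_{yx}$ is the conditional covariance of $x$ given $y$. With $D_G=[I,\,-G]$, we have $\mathcal V(S)\preceq D_GSD_G^\top$, with equality for $G=S_{xy}S_{yy}^\dagger$. Thus $\mathcal V$ is concave and monotone. Constants $c,c'$ never depend on time, the horizon or the policy, but may change between occurrences.

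## 2 Divergence of the Wasserstein Kalman Filter

Throughout the paper we consider the system
$$
x_t=Ax_{t-1}+Bu_{t-1}+w_t^x,\qquad y_t=Hx_{t-1}+w_t^y,\qquad t\ge1,\tag{2}
$$
with $x_t\in\mathbb R^n$, $y_t\in\mathbb R^m$ and $d=n+m$. Under the *nominal model*, the vectors $w_t=(w^x_t,w^y_t)$ are independent of each other and of $x_0$, with distribution $\mathcal N(0,W)$, $W\succ0$. The usual form, with process noise $\omega_t$ and output $Cx_t+\nu_t$, corresponds to $H=CA$ and $w_t=(\omega_t,C\omega_t+\nu_t)$ once the known term $CBu_{t-1}$ is subtracted from the output. We set $M=[A^\top,H^\top]^\top$, $z_t=(x_t,y_t)$ and $Y_t=(y_1,\dots,y_t)$, and we fix a radius $\rho>0$. In filtering problems, $B=0$ and $x_0\sim\mathcal N(\hat x_0,V_0)$.

**Definition 2.1** (Wasserstein Kalman filter [1, Algorithm 3]). At time $t$, let $S_t$ solve
$$
\max_{S\succeq0}\ \big\{\operatorname{Tr}\mathcal V(S):\ \mathbb B(S,\,MV_{t-1}M^\top+W)\le\rho\big\},\tag{3}
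$$
and set $G_t=S_{t,xy}S_{t,yy}^{-1}$, $V_t=\mathcal V(S_t)$ and $\hat x_t=A\hat x_{t-1}+G_t(y_t-H\hat x_{t-1})$.

We apply this filter to the plants
$$
x_t=\begin{bmatrix}0&\alpha\\0&0\end{bmatrix}x_{t-1}+\omega_t,\qquad y_t=\begin{bmatrix}\beta/\alpha&1\end{bmatrix}x_t+\nu_t,\tag{4}
$$
where $\omega_t\sim\mathcal N(0,\operatorname{diag}(1,q))$ and $\nu_t\sim\mathcal N(0,1)$ are independent. Since $A^2=0$, even the estimate $\hat x_t=0$ has a bounded error.

**Theorem 2.2** (Divergence). *Suppose that the data are generated by the nominal model (4).*

*(i) Let $\alpha=100$, $\beta=4$, $q=1$ and $\rho=5$. For every $V_0\succeq0$ and all $t\ge3$,*
$$
\mathbb E\|x_t-\hat x_t\|^2\ge2^{t-3},\qquad\text{while}\qquad\operatorname{Tr}V_t\le16000.
$$

*(ii) For every $\rho>0$ there are $\alpha,\beta,q$ with $W\succeq I/5$ such that the mean square error of the filter started at $V_0=I$ grows exponentially. Moreover, the covariance sequences started at $V_0=I$ and at $V_0=qI$ remain at distance at least one from each other forever.*

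By part (ii), the radius may be arbitrarily small compared with the noise.

**Remark 2.3** (Cause of the divergence). The first state dominates the loss in (3), so nature spends its budget on hiding that state from the output. The filter then treats the output as a measurement of the second state and gives it too large a gain $g_2$. This creates the unstable pole $-\beta g_2$. Under the least favorable distribution, nature keeps cancelling the resulting errors. Under the nominal distribution, nothing cancels them.

## 3 Robust Control with History-Dependent Ambiguity Sets

We now turn to the dynamic game, starting with control. A *policy* $\pi$ is any sequence of measurable maps $u_t=\pi_t(Y_t)$, $t\ge0$. The initial state has a fixed distribution with finite second moments. If $(x_0,w_1,w_2,\dots)$ has distribution $\mathbb Q$, the cost over $T$ periods is
$$
J_T(\pi,\mathbb Q)=\sum_{t=0}^{T-1}\mathbb E^{\mathbb Q}\|r_t\|^2,\qquad r_t=(Q^{1/2}x_t,\ R^{1/2}u_t).
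$$
We assume that $Q\succeq0$ is nonzero, that $R\succ0$, that $(A,B)$ is stabilizable, and that $(A,H)$ and $(A,Q^{1/2})$ are detectable.

**Definition 3.1** (History-dependent ambiguity set). The set $\mathcal P$ consists of all distributions $\mathbb Q$ with the given marginal for $x_0$ such that
$$
\mathbb E^{\mathbb Q}\Big[\mathbb W^2\big(\mathbb Q_{w_t|x_0,w_1,\dots,w_{t-1}},\ \mathcal N(0,W)\big)\Big]\le\rho^2\qquad\forall t\ge1.\tag{5}
$$

The noise may thus be biased, non-Gaussian and nonstationary. It may also be a nonlinear function of past states, outputs and inputs. A *linear controller of order $k$* is a policy of the form
$$
\xi_t=F\xi_{t-1}+Gy_t,\qquad u_t=K\xi_t,\qquad \xi_0=0\in\mathbb R^k.\tag{6}
$$
It is *stabilizing* if the closed loop formed by (2) and (6) is stable.

**Theorem 3.2** (Minimax theorem). *For every $\rho>0$ there exist a number $J^\star$, a stabilizing linear controller $\pi^\star$ of order at most $n$, a distribution $\mathbb Q^\star\in\mathcal P$ and a constant $c$ such that*
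$$
J_T(\pi^\star,\mathbb Q)-c\ \le\ TJ^\star\ \le\ J_T(\pi,\mathbb Q^\star)+c\tag{7}
$$
*for all horizons $T$, all $\mathbb Q\in\mathcal P$ and all policies $\pi$. Under $\mathbb Q^\star$, the noise is the output of a stable linear system of order at most $2n$ driven by Gaussian white noise.*

Dividing by $T$ shows that $(\pi^\star,\mathbb Q^\star)$ is a Nash equilibrium for the long-run average cost, with value $J^\star$. Furthermore, $\pi^\star$ is within $2c$ of the minimax total cost over every finite horizon.

To compute $J^\star$, let $N=W^{1/2}$. For symmetric matrices $X,Y$ and matrices $\hat F,\hat G,\hat K$, define
$$
\mathbf P=\begin{bmatrix}X&I\\I&Y\end{bmatrix},\quad
\mathbf A=\begin{bmatrix}AX+B\hat K&A\\\hat F&YA+\hat GH\end{bmatrix},\quad
\mathbf B=\begin{bmatrix}I&0\\Y&\hat G\end{bmatrix},\quad
\mathbf C=\begin{bmatrix}Q^{1/2}X&Q^{1/2}\\R^{1/2}\hat K&0\end{bmatrix}.
$$

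**Theorem 3.3** (Semidefinite reformulation). *The value $J^\star$ is the infimum of $\gamma\rho^2+\operatorname{Tr}Z$ over $(X,Y,\hat F,\hat G,\hat K,Z,\gamma)$ subject to*
$$
\begin{bmatrix}\mathbf P&0&\mathbf A^\top&\mathbf C^\top\\0&\gamma I&\mathbf B^\top&0\\\mathbf A&\mathbf B&\mathbf P&0\\\mathbf C&0&0&I\end{bmatrix}\succ0,\qquad
\begin{bmatrix}Z&0&N\mathbf B^\top\\0&\gamma I&\mathbf B^\top\\\mathbf BN&\mathbf B&\mathbf P\end{bmatrix}\succ0.\tag{8}
$$
*For any feasible point, let $L=(Y-X^{-1})^{1/2}$ and*
$$
K=\hat KX^{-1}L^{-1},\quad G=-L^{-\top}\hat G,\quad F=L^{-\top}\big(YAX+YB\hat K+\hat GHX-\hat F\big)X^{-1}L^{-1}.\tag{9}
$$
*This controller is stabilizing, and its worst-case average cost is at most $\gamma\rho^2+\operatorname{Tr}Z$.*

**Remark 3.4** (Other ambiguity sets). The first inequality in (7) uses only the sum of the constraints (5) over $t\le T$. Thus $J^\star$ remains the value of the game if nature may move its budget across time. That inequality also covers the smaller set in which (5) holds for almost every history rather than on average. We do not claim that $\pi^\star$ is optimal for this smaller set.

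**Remark 3.5** (Stability margin). LQG controllers have no guaranteed margins [21], whereas $\pi^\star$ has one. Suppose that $w_t$ is the nominal noise plus a causal perturbation of norm at most $\vartheta\|r_{t-1}\|$. For $Q\succ0$ this covers small time-varying or nonlinear errors in $A$, $B$ and $H$. Inequality (A.9) below gives $(1-\gamma\vartheta^2)J_T\le TJ^\star+c$ for some $\gamma\le J^\star/\rho^2$. The average cost is therefore finite whenever $\vartheta<\rho/\sqrt{J^\star}$.

## 4 The Minimax Wasserstein Kalman Filter

For filtering we can keep the ambiguity sets of [1], which are imposed for almost every observation history. Given a distribution $\mathbb Q$ of $(x_0,z_1,z_2,\dots)$, let $\mathbb P_{z_t|Y_{t-1}}$ be the distribution of $Mx+w$, where $x\sim\mathbb Q_{x_{t-1}|Y_{t-1}}$ and $w\sim\mathcal N(0,W)$ are independent. This is the pseudo-nominal distribution of [1]. Let $\mathcal Q$ contain all $\mathbb Q$, Gaussian or not, with $x_0\sim\mathcal N(\hat x_0,V_0)$ and
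$$
\mathbb W\big(\mathbb Q_{z_t|Y_{t-1}},\mathbb P_{z_t|Y_{t-1}}\big)\le\rho\quad\text{almost surely}\qquad\forall t\ge1.
$$
Consider the problem
$$
J^{\rm f}=\max_{V\succeq0,\ S\succeq0}\big\{\operatorname{Tr}V:\ V\preceq\mathcal V(S),\ \ \mathbb B(S,\,MVM^\top+W)\le\rho\big\}.\tag{10}
$$
Its first constraint is equivalent to $S\succeq\operatorname{diag}(V,0)$. By (1), it is therefore a semidefinite program.

**Theorem 4.1** (Minimax filter). *If $(A,H)$ is detectable, then (10) has a maximizer $(V^\star,S^\star)$, and $S^\star\succ0$. Let $G^\star=S^\star_{xy}(S^\star_{yy})^{-1}$ and $\hat x_t=A\hat x_{t-1}+G^\star(y_t-H\hat x_{t-1})$.*

*(i) The matrix $A-G^\star H$ is stable.*

*(ii) There exist a Gaussian $\mathbb Q^\star\in\mathcal Q$ and a constant $c$ such that, for all $T$, all $\mathbb Q\in\mathcal Q$ and all measurable estimators $\psi_t$,*
$$
\sum_{t=1}^T\mathbb E^{\mathbb Q}\|x_t-\hat x_t\|^2-c\ \le\ TJ^{\rm f}\ \le\ \sum_{t=1}^T\mathbb E^{\mathbb Q^\star}\|x_t-\psi_t(Y_t)\|^2+c.
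$$

*(iii) We have $V^\star=\mathcal V(S^\star)$, and there is a matrix $\Lambda\succeq I$ such that $S^\star$ maximizes $\langle\Lambda,\mathcal V(S)\rangle$ subject to $\mathbb B(S,MV^\star M^\top+W)\le\rho$.*

**Remark 4.2** (Comparison with the myopic filter). By (iii), the minimax filter is a steady state of the recursion (3) with the trace replaced by $\langle\Lambda,\cdot\rangle$. The matrix $\Lambda-I$ prices the effect of the current error on future errors. For $n=1$ this weight has no effect. For $n=2$, omitting it can make the average error infinite, since $\mathcal Q$ contains the nominal model of Theorem 2.2.

## Appendix A Proofs

### A.1 Proof of Theorem 2.2

The first lemma restates [1, Lemmas A.1 and A.2].

**Lemma A.1** (Static best response). *Let $z\sim\mathcal N(0,\Sigma)$, $\Phi\succeq0$ and $\gamma>\|\Phi\|$. If $\delta$ satisfies $\Phi(z+\delta)=\gamma\delta$ and $\mathbb E\|\delta\|^2=\rho^2$, then $\operatorname{Cov}(z+\delta)$ is the unique maximizer of $\langle\Phi,S\rangle$ subject to $\mathbb B(S,\Sigma)\le\rho$. If $\Sigma\succ0$ and $\Phi\ne0$, then such a $\gamma$ exists, and the maximizer is positive definite.*

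*Proof.* Every feasible $S$ equals $\operatorname{Cov}(z+\delta')$ for a centered $\delta'$ with $\mathbb E\|\delta'\|^2\le\rho^2$. Taking expectations in
$$
\|z+\delta'\|_\Phi^2-\gamma\|\delta'\|^2=\|z+\delta\|_\Phi^2-\gamma\|\delta\|^2-\|\delta'-\delta\|^2_{\gamma I-\Phi}
$$
proves the first claim. For the second, $\mathbb E\|(\gamma I-\Phi)^{-1}\Phi z\|^2$ decreases continuously from $\infty$ to $0$ on $(\|\Phi\|,\infty)$, and $z+\delta=\gamma(\gamma I-\Phi)^{-1}z$. ∎

Next we solve (3) for a scalar output. The splitting into independent parts used here is related to the Gaussian case of [22].

**Lemma A.2** (Scalar outputs). *Let $x\sim\mathcal N(0,P)$ with $P\succ0$, and let $y=Cx+\nu$ with $\nu\sim\mathcal N(0,1)$ independent of $x$. For $\kappa>0$, define*
$$
\tilde P=(P^{-1}+\kappa I)^{-1},\quad\sigma=1+C\tilde PC^\top,\quad g=\tilde PC^\top/\sigma,\quad\theta=\kappa\sigma,\quad\eta=y-\theta g^\top x.
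$$
*There is a $\kappa>0$ with*
$$
\rho^2=\theta^2\operatorname{Tr}\operatorname{Cov}(x|\eta)+\operatorname{Var}(y-\eta\,|\,\eta).\tag{A.1}
$$
*For this $\kappa$, problem (3) centered at the covariance of $z=(x,y)$ has a unique solution. Its gain is $g$, and its error covariance is $(1+\theta)^2\operatorname{Cov}(x|\eta)$.*

*Proof.* We have $\eta=C\tilde PP^{-1}x+\nu$. The right side of (A.1) is continuous in $\kappa$. It tends to $0$ as $\kappa\to0$. It tends to $\infty$ as $\kappa\to\infty$, because then $\operatorname{Cov}(x|\eta)\to P$. Hence a solution exists.

Since $\mathbb E[x\eta]=\sigma g$ and $\mathbb E[y\eta]=\sigma$, the vector $D_gz=(I-\theta gg^\top)x-g\eta$ is independent of $\eta$. It therefore equals $(I-\theta gg^\top)\tilde x$, where $\tilde x=x-\mathbb E[x|\eta]$. Put $\delta=\theta D_g^\top\tilde x$. Then $\mathbb E\|\delta\|^2=\rho^2$ by (A.1), and
$$
D_g(z+\delta)=(1+\theta)\tilde x.
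$$
The output component of $z+\delta$ is $\eta+\theta g^\top\mathbb E[x|\eta]$. This is a positive multiple of $\eta$, so it is independent of $\tilde x$. Thus $S=\operatorname{Cov}(z+\delta)$ has gain $g$, and $\mathcal V(S)=D_gSD_g^\top=(1+\theta)^2\operatorname{Cov}(x|\eta)$.

As $\kappa\tilde P\prec I$, we have $\theta\|g\|^2<1$. Hence $\gamma=1+1/\theta$ exceeds $\|D_g\|^2=1+\|g\|^2$. Moreover $D_g^\top D_g(z+\delta)=\gamma\delta$. By Lemma A.1, every other feasible $S'$ satisfies $\operatorname{Tr}\mathcal V(S')\le\langle D_g^\top D_g,S'\rangle<\langle D_g^\top D_g,S\rangle=\operatorname{Tr}\mathcal V(S)$. ∎

*Proof of Theorem 2.2.* Let $q\ge1$ and $\varepsilon=\beta/\alpha$, and write $\phi=(V_{t-1})_{22}$ and $\phi_+=(V_t)_{22}$. Lemma A.2 applies with $P=\operatorname{diag}(p,q)$ and $p=\alpha^2\phi+1$. Define
$$
b^2=\varepsilon^2p=\beta^2\phi+\varepsilon^2,\qquad a_1=\frac1{1+\kappa p},\qquad a_2=\frac1{1+\kappa q}.
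$$
Then $\eta=a_1\varepsilon x_1+a_2x_2+\nu$ and $\kappa\le\theta$, and
$$
\sigma=1+a_1b^2+a_2q,\qquad g_2=\frac{a_2q}{\sigma},\qquad\phi_+=(1+\theta)^2\frac{q(1+a_1^2b^2)}{1+a_1^2b^2+a_2^2q}\in\Big[\frac12,\,(1+\theta)^2q\Big].\tag{A.2}
$$
We have $\operatorname{Var}(x_1|\eta)\ge\operatorname{Var}(x_1|\eta,x_2)\ge(1/p+\varepsilon^2)^{-1}$, and conditioning does not increase variances. Hence (A.1) gives
$$
\theta^2\le\rho^2(1/p+\varepsilon^2),\qquad\rho^2\le\theta^2(p+q)+(1-a_1)^2b^2+(1-a_2)^2q.\tag{A.3}
$$
Under the nominal model, the second component of the estimation error obeys
$$
e_t=-\beta g_2e_{t-1}+(1-g_2)\omega_{t,2}-g_2(\varepsilon\omega_{t,1}+\nu_t).
$$
The gains are deterministic, and so
$$
\mathbb Ee_t^2\ge(\beta g_2)^2\,\mathbb Ee_{t-1}^2+\tfrac12.\tag{A.4}
$$

(i) Here $\varepsilon=0.04$. For $t\ge2$ we have $\phi\ge1/2$, so $p\ge5001$, $\theta^2\le0.045$ and $\phi_+\le1.472$. For $t\ge3$ it follows that $p\le14721$ and $b^2\le23.56$. Since $1-a_2\le\theta$, the second inequality in (A.3) yields
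$$
\theta^2\ge(25-23.56-0.045)/14722,
$$
so that $\theta\ge0.0097$. On the other hand, $\theta=\kappa+(1-a_1)\varepsilon^2+\kappa a_2\le2\kappa+0.0016$, and thus $\kappa\ge0.004$. Consequently $a_1b^2\le\varepsilon^2/\kappa\le0.4$. Also $a_2\ge1/(1+\theta)\ge0.82$. Therefore
$$
\beta g_2\ge4\cdot0.82/2.22>\sqrt2,
$$
and (A.4) gives the lower bound. Finally, $\operatorname{Tr}V_t\le(\sqrt{\operatorname{Tr}P}+\rho)^2<16000$.

(ii) Let $\beta^2=1+\rho^2/2$, $\bar\phi=4\beta^2/\rho^2=2+4/\rho^2$ and $\tau=(1-\beta^{-2})/2$. Put $h=\beta\sqrt{\tau q}-\rho\sqrt{1+2\beta^2}$, and fix $q$ so large that
$$
\beta q>1+q+\beta^2\bar\phi,\qquad\tau q>\bar\phi+1,\qquad h>0,\qquad\frac{h^2}{1+q+h^2}>\tau.
$$
This is possible because the last fraction tends to $\beta^2\tau/(1+\beta^2\tau)>\tau$ as $q\to\infty$.

Now let $\alpha\to\infty$. All $o(1)$ terms below are uniform in $\phi\in[1/2,2q]$. By (A.3), $\theta\to0$, and hence $a_2\to1$. Thus
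$$
\phi_+=\frac{q(1+a_1^2b^2)}{1+q+a_1^2b^2}+o(1).
$$

We claim that $a_1b\le\max\{b-\rho,0\}+o(1)$. Otherwise the left side exceeds the maximum by some $\epsilon_0>0$ along a sequence. Then $a_1$ is bounded away from zero, so $\kappa p$ is bounded. As $\sigma$ is bounded, $\theta^2p\to0$. Now (A.3) gives $\rho\le b-a_1b+o(1)\le\rho-\epsilon_0+o(1)$, a contradiction. For $\phi\in[1/2,\bar\phi]$ we conclude that
$$
\phi_+\le1+\big(\beta\bar\phi^{1/2}-\rho\big)^2+o(1)=\bar\phi-1+o(1),\qquad\beta g_2\ge\frac{\beta q}{1+q+\beta^2\bar\phi}-o(1).
$$
For large $\alpha$, the interval $[1/2,\bar\phi]$ is thus invariant, and on it $\beta g_2$ exceeds a constant larger than one. By (A.4), the filter started at $V_0=I$ diverges exponentially.

Next, (A.1) implies
$$
\rho^2\ge\operatorname{Var}(y-\eta\,|\,\eta)=\frac{(1-a_1)^2b^2(1+q)}{1+q+a_1^2b^2}+o(1)\ge\frac{(b-a_1b)^2}{1+2\beta^2}-o(1).
$$
For $\phi\in[\tau q,2q]$ this gives $a_1b\ge h-o(1)$, and so $\tau q\le\phi_+\le2q$ for large $\alpha$. This second invariant interval contains $q$ and lies above $\bar\phi+1$.

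Finally, the linear map from $w_t$ to the standard normal vector $(\omega_{t,1},\omega_{t,2}/\sqrt q,\nu_t)$ has squared Frobenius norm $3+1/q+\varepsilon^2\le5$ for large $\alpha$. Hence $W\succeq I/5$. ∎

### A.2 Proof of Theorem 3.2

We first find a best controller among linear controllers of all orders. We then show that nature has an essentially unique best response to it. Because of this uniqueness, the first-order optimality conditions imply optimality among all policies.

Under a controller (6), the state $s_t=(x_t,\xi_t)$ obeys $s_t=\mathcal As_{t-1}+\mathcal Bw_t$ and $r_t=\mathcal Cs_t$, where
$$
\mathcal A=\begin{bmatrix}A&BK\\GH&F\end{bmatrix},\qquad\mathcal B=\begin{bmatrix}I&0\\0&G\end{bmatrix},\qquad\mathcal C=\begin{bmatrix}Q^{1/2}&0\\0&R^{1/2}K\end{bmatrix}.
$$
A *certificate* for the controller is a triple $\Pi\succeq0$, $\gamma\ge0$, $Z\succeq0$ such that, for all $s,v,\delta$,
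$$
\|\mathcal Cs\|^2+\|\mathcal As+\mathcal B\delta\|_\Pi^2\le\|s\|_\Pi^2+\gamma\|\delta\|^2,\tag{A.5}
$$
$$
\|\mathcal B(Nv+\delta)\|_\Pi^2\le v^\top Zv+\gamma\|\delta\|^2.\tag{A.6}
$$
Its *value* is $\gamma\rho^2+\operatorname{Tr}Z$. We define $J^\star$ as the infimum of the values of all certificates for all linear controllers of all orders. We also put
$$
\Psi(s,v,\delta)=\|\mathcal Cs\|^2+\|\mathcal As+\mathcal B(Nv+\delta)\|^2_\Pi-\|s\|_\Pi^2-\gamma\|\delta\|^2.
$$

**Lemma A.3** (Dissipation inequality). *Every certificate has $\gamma>0$ and $\Gamma=\gamma I-\mathcal B^\top\Pi\mathcal B\succ0$. With*
$$
\delta^\star(s,v)=\Gamma^{-1}\mathcal B^\top\Pi(\mathcal As+\mathcal BNv),\tag{A.7}
$$
*there is a matrix $\Xi$ such that, for all $s,v,\delta$,*
$$
\Psi(s,v,\delta)\le v^\top Zv+2s^\top\Xi v-\|\delta-\delta^\star(s,v)\|_\Gamma^2.\tag{A.8}
$$
*Consequently, for every $\mathbb Q$ with finite second moments,*
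$$
J_T\le\mathbb E\|s_0\|_\Pi^2+T\operatorname{Tr}Z+\gamma\sum_{t=1}^T\mathbb E\,\mathbb W^2\big(\mathbb Q_{w_t|x_0,w_1,\dots,w_{t-1}},\mathcal N(0,W)\big).\tag{A.9}
$$

*Proof.* By (A.5), $\Pi\succeq\mathcal C^\top\mathcal C$ and $\Gamma\succeq0$. As $Q\neq0$, this forces $\gamma>0$. If $\Gamma\delta_0=0$, then (A.6) applied to all multiples of $\delta_0$ gives $\gamma\delta_0^\top Nv=0$ for all $v$. Hence $\delta_0=0$.

Completing the square yields $\Psi(s,v,\delta)=\Psi(s,v,\delta^\star)-\|\delta-\delta^\star\|_\Gamma^2$. The first term on the right is a quadratic form in $(s,v)$. It is nonpositive at $v=0$ by (A.5), and at most $v^\top Zv$ at $s=0$ by (A.6). This proves (A.8).

Fix a history up to time $t-1$, which determines $s_{t-1}$. Couple $w_t$ optimally with $Nv$, where $v\sim\mathcal N(0,I)$, and integrate (A.8) with $s=s_{t-1}$ and $\delta=w_t-Nv$. The cross term vanishes. Averaging over histories and summing over $t$ gives (A.9). ∎

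An *attack* is a centered stationary Gaussian process $(v_t,\delta_t)_{t\in\mathbb Z}$ such that $\mathbb E\|\delta_t\|^2\le\rho^2$ and $v_t\sim\mathcal N(0,I)$ is independent of $(v_k,\delta_k)_{k<t}$. Its noise is $w=Nv+\delta$. For jointly stationary processes we write $\langle a,b\rangle_{\rm s}=\mathbb E[a_0^\top b_0]$, with norm $\|\cdot\|_{\rm s}$. Stable linear filters are bounded in this norm. For a stabilizing controller, $\mathcal T$ denotes the stable filter from $w$ to $r$.

The next lemma uses covariance duality in the spirit of [23].

**Lemma A.4** (Exactness of certificates). *For a stabilizing controller, the infimum of the values of its certificates is finite and equals the maximum of $\|\mathcal Tw\|_{\rm s}^2$ over all attacks.*

*Proof.* Taking stationary expectations in (A.8) gives, for every certificate and every attack,
$$
\|\mathcal Tw\|_{\rm s}^2\le\gamma\rho^2+\operatorname{Tr}Z-\mathbb E\|\delta_t-\delta^\star(s_{t-1},v_t)\|_\Gamma^2.\tag{A.10}
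$$

Conversely, minimize $\gamma\rho^2+\operatorname{Tr}Z$ over symmetric $\Pi$ and $Z$, arbitrary $\Xi$ and $\gamma\ge0$, subject to $\Psi\le v^\top Zv+2s^\top\Xi v$ identically. Feasible points of this semidefinite program are certificates, because $\Pi\succeq\mathcal A^\top\Pi\mathcal A$ and stability imply $\Pi\succeq0$. The program is strictly feasible: solve $\Pi=\mathcal A^\top\Pi\mathcal A+\mathcal C^\top\mathcal C+I$, and take $\gamma$ and $Z$ large. Its dual therefore has an optimal solution with the same value.

This dual solution is the covariance matrix of a centered normal vector $(s,v,\delta)$ with
$$
\mathbb Evv^\top=I,\quad\mathbb Esv^\top=0,\quad\mathbb E\|\delta\|^2\le\rho^2,\quad\operatorname{Cov}\big(\mathcal As+\mathcal B(Nv+\delta)\big)=\operatorname{Cov}(s),
$$
and its objective value is $\mathbb E\|\mathcal Cs\|^2$. Draw $(v_t,\delta_t)$ from the conditional distribution of $(v,\delta)$ given $s=s_{t-1}$, and set $s_t=\mathcal As_{t-1}+\mathcal B(Nv_t+\delta_t)$. This Markov chain preserves the distribution of $s$, so it has a stationary version on $\mathbb Z$. That version is an attack with $\|\mathcal Tw\|_{\rm s}^2=\mathbb E\|\mathcal Cs\|^2$. ∎

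Since stabilizing controllers exist, $J^\star$ is finite.

**Lemma A.5** (An optimal linear controller). *There is a stabilizing controller $\pi^\star$ of order at most $n$ that has a certificate of value $J^\star$ and for which $(\mathcal A,\mathcal B)$ is controllable.*

*Proof.* *Order reduction.* Take a certificate for a controller of any order. With $\Theta=\Pi_{\xi\xi}^{1/2}$ and $L_0=-\Theta^\dagger\Pi_{\xi x}$, we have
$$
\|s\|_\Pi^2=\|x\|_P^2+\|L_0x-\Theta\xi\|^2,\qquad P=\Pi_{xx}-L_0^\top L_0\succeq0.
$$
Choose $U$ with $n$ columns such that $UU^\top$ is the orthogonal projector onto the range of $L_0$. This range lies in the range of $\Theta$. Define
$$
L=U^\top L_0,\qquad F'=U^\top\Theta F\Theta^\dagger U,\qquad G'=U^\top\Theta G,\qquad K'=K\Theta^\dagger U.
$$
Compare one step of the new loop from $(x,\xi')$ with one step of the old loop from $(x,\xi)$, where $\xi=\Theta^\dagger U\xi'$, under the same noise. The inputs and the next plant states agree. Denoting next states by the subscript $+$, we have
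$$
L_0x-\Theta\xi=U(Lx-\xi'),\qquad Lx_+-\xi'_+=U^\top(L_0x_+-\Theta\xi_+).
$$
As $\|U\|\le1$, the order-$n$ controller $(F',G',K')$ satisfies (A.5) and (A.6) with the same $\gamma$ and $Z$ and with the quadratic form
$$
\|x\|_P^2+\|Lx-\xi'\|^2.\tag{A.11}
$$

*Attainment.* The tuples $(F,G,K,P,L,\gamma,Z)$ of this normalized form with value at most $J^\star+1$ constitute a closed set, on which $\gamma$ and $Z$ are bounded. Inequality (A.5) with $s=0$ reads $\|\delta^x\|_P^2+\|L\delta^x-G\delta^y\|^2\le\gamma\|\delta\|^2$, which bounds $P$, $L$ and $G$. With $x=0$ and $\delta=0$ it implies $\|K\xi\|_R^2+\|(LBK-F)\xi\|^2\le\|\xi\|^2$, which bounds $K$ and $F$. By compactness, some controller $\pi^0$ of order $n$ has a certificate of value $J^\star$.

*Stability.* Let $\pi^\star$ be a minimal realization of $\pi^0$, and let $F,G,K,\mathcal A,\mathcal B,\mathcal C$ now refer to $\pi^\star$. The pair $(\mathcal A,\mathcal B)$ is controllable because $(F,G)$ is. The pair $(\mathcal A,\mathcal C)$ is detectable. Indeed, suppose that $\mathcal As=\lambda s$, $|\lambda|\ge1$ and $\mathcal Cs=0$. Then $K\xi=0$, $Ax=\lambda x$ and $Q^{1/2}x=0$, so $x=0$. Hence $F\xi=\lambda\xi$, and observability of $(F,K)$ gives $\xi=0$.

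From the zero initial state, $\pi^0$ and $\pi^\star$ generate the same $r$, and (A.5) gives $\sum_t\|r_t\|^2\le\gamma\sum_t\|w_t\|^2$. Thus $\mathcal C\mathcal A^k\mathcal B\to0$. By controllability and detectability, $\mathcal A$ is stable.

*A certificate for $\pi^\star$.* Apply any attack from time $1$ on, with zero initial state. Summing (A.8) for $\pi^0$ gives $\sum_{t<T}\mathbb E\|r_t\|^2\le TJ^\star$. Letting $T\to\infty$ shows that $\|\mathcal Tw\|_{\rm s}^2\le J^\star$ for $\pi^\star$. By Lemma A.4, the certificates for $\pi^\star$ have infimal value $J^\star$. By (A.5), $\|s\|_\Pi^2\le\gamma\sum_k\|\delta_k\|^2$ for every input sequence that steers $0$ to $s$. Controllability therefore bounds $\Pi$ whenever the value is bounded, and the infimum is attained. ∎

From now on we fix $\pi^\star$ and this certificate. With $\Delta=\Gamma^{-1}\mathcal B^\top\Pi\mathcal A$ and the invertible matrix $N_\star=\gamma\Gamma^{-1}N$, equation (A.7) becomes $Nv+\delta^\star(s,v)=\Delta s+N_\star v$. Nature will use the noise
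$$
w_t^\star=\Delta s^\star_{t-1}+N_\star v_t,\qquad s_t^\star=\mathcal As_{t-1}^\star+\mathcal Bw_t^\star.\tag{A.12}
$$

**Lemma A.6** (Nature's best response). *The matrix $\mathcal A_\star=\mathcal A+\mathcal B\Delta$ is stable. The stationary solution of (A.12) is the noise of an attack, and $\|\mathcal Tw^\star\|_{\rm s}^2=J^\star$. There is a $c_0>0$ such that every attack satisfies*
$$
\|\mathcal Tw\|_{\rm s}^2\le J^\star-c_0\|w-w^\star\|_{\rm s}^2,\tag{A.13}
$$
*where $w^\star$ is generated from the process $v$ of that attack.*

*Proof.* By Lemma A.4 some attack has cost $J^\star$. By (A.10) it satisfies $\delta_t=\delta^\star(s_{t-1},v_t)$, so it solves (A.12). Its state covariance $X_\star$ obeys
$$
X_\star=\mathcal A_\star X_\star\mathcal A_\star^\top+\mathcal BN_\star N_\star^\top\mathcal B^\top.
$$
The pair $(\mathcal A_\star,\mathcal BN_\star)$ is controllable, and so this Lyapunov equation forces $\mathcal A_\star$ to be stable.

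For an arbitrary attack, put $\zeta_t=\delta_t-\delta^\star(s_{t-1},v_t)$. Then
$$
s_t-s_t^\star=\mathcal A_\star(s_{t-1}-s^\star_{t-1})+\mathcal B\zeta_t,\qquad w_t-w_t^\star=\Delta(s_{t-1}-s_{t-1}^\star)+\zeta_t.
$$
Hence $\|w-w^\star\|_{\rm s}\le c\|\zeta\|_{\rm s}$, and (A.13) follows from (A.10). ∎

Choose $K_0$ and $G_0$ such that $A_0=A+BK_0$ and $A-G_0H$ are stable. Consider the observer
$$
\bar x_t=A\bar x_{t-1}+Bu_{t-1}+G_0\eta_t,\qquad\eta_t=y_t-H\bar x_{t-1}.
$$
Its error $\bar e_t=x_t-\bar x_t$ satisfies
$$
\bar e_t=(A-G_0H)\bar e_{t-1}+w_t^x-G_0w_t^y,\qquad\eta_t=H\bar e_{t-1}+w_t^y.\tag{A.14}
$$
Thus $\eta$ is a stable filter of $w$ that does not depend on the policy.

Let $x^\star,u^\star,r^\star$ be the signals associated with the closed-loop state $s^\star$ in (A.12). Define
$$
\mu_t=\sum_{j\ge0}(A_0^\top)^j\big(Qx^\star_{t+j}+K_0^\top Ru^\star_{t+j}\big),\qquad\lambda_t=Ru_t^\star+B^\top\mu_{t+1}.
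$$
Suppose that $p_{t+1}=A_0p_t+Bf_t$ and $r'_t=(Q^{1/2}p_t,\,R^{1/2}(K_0p_t+f_t))$. Since $\mu_t-A_0^\top\mu_{t+1}=Qx_t^\star+K_0^\top Ru_t^\star$, we have
$$
(r_t^\star)^\top r_t'=\mu_t^\top p_t-\mu_{t+1}^\top p_{t+1}+\lambda_t^\top f_t.\tag{A.15}
$$

**Lemma A.7** (Orthogonality). *Under the stationary noise $w^\star$, we have $\mathbb E[\lambda_t\eta_k^\top]=0$ for all $k\le t$.*

*Proof.* We perturb $\pi^\star$ along a Youla parameter [24]. Fix a lag $j\ge0$, a matrix $E$ and a scalar $|\epsilon|\le1$. Consider the controller
$$
f_t=E\eta_{t-j},\quad p_{t+1}=A_0p_t+Bf_t,\quad\xi_t=F\xi_{t-1}+G(y_t-\epsilon Hp_{t-1}),\quad u_t=K\xi_t+\epsilon(K_0p_t+f_t).
$$
It has the form (6), with a state consisting of $\xi$, $p$, $\bar x$ and the last $j+1$ values of $\eta$. The pair $(x_t-\epsilon p_t,\xi_t)$ follows the closed-loop equations of $\pi^\star$. Together with (A.14), this shows that the new closed loop is block triangular with stable diagonal blocks. Its map from $w$ to $r$ is $\mathcal T+\epsilon\mathcal T'$, where $\mathcal T'$ is the stable filter from $w$ to $r'$.

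The norm $\|w\|_{\rm s}$ is bounded over all attacks. By (A.13), every attack therefore satisfies
$$
\begin{aligned}
\|(\mathcal T+\epsilon\mathcal T')w\|_{\rm s}^2&\le J^\star-c_0\|w-w^\star\|_{\rm s}^2+2\epsilon\langle\mathcal Tw^\star,\mathcal T'w^\star\rangle_{\rm s}+c|\epsilon|\,\|w-w^\star\|_{\rm s}+c\epsilon^2\\
&\le J^\star+2\epsilon\langle\mathcal Tw^\star,\mathcal T'w^\star\rangle_{\rm s}+c'\epsilon^2.
\end{aligned}
$$
The inner product does not depend on the attack. The maximum of the left side over all attacks is at least $J^\star$, by Lemma A.4 and the definition of $J^\star$. Since $\epsilon$ can have either sign, the inner product vanishes. By (A.15) and stationarity, it equals $\mathbb E[\lambda_t^\top E\eta_{t-j}]$. As $E$ and $j$ are arbitrary, the claim follows. ∎

*Proof of Theorem 3.2.* The first inequality in (7) is (A.9) for $\pi^\star$.

*Construction of $\mathbb Q^\star$.* Let $\mathbb Q^\star$ be the distribution of $(x_0,w_1^\star,w_2^\star,\dots)$, where $x_0$ is independent of $v$ and (A.12) starts at $s_0^\star=0$. Start (A.14) at $\bar e_0=0$. From here on, all signals refer to these initial conditions, and a tilde marks their stationary versions.

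The history determines $s^\star_{t-1}$ and is independent of $v_t$. Hence $(w_t^\star,Nv_t)$ couples the two distributions in (5). The covariance of $s_{t-1}^\star$ is dominated by $X_\star$, so $\mathbb E\|\delta^\star(s^\star_{t-1},v_t)\|^2\le\rho^2$. Thus $\mathbb Q^\star\in\mathcal P$.

*Decay of the initial effects.* The differences $\tilde r^\star_t-r^\star_t$, $\tilde\lambda_t-\lambda_t$ and $\tilde\eta_t-\eta_t$ depend only on $(v_k)_{k\le0}$. They are therefore independent of the signals without a tilde. By stability, their $L^2$ norms are at most $c\vartheta^t$ for some $\vartheta<1$. Lemmas A.6 and A.7 now give
$$
\sum_{t<T}\mathbb E\|r^\star_t\|^2\ge TJ^\star-c,\qquad\big\|\mathbb E[\lambda_t\eta_k^\top]\big\|\le c\vartheta^{t+k}\quad(1\le k\le t).
$$

The covariance matrix of $(\eta_1,\dots,\eta_t)$ is bounded below by a positive multiple of $I$, uniformly in $t$. To see this, note that $v_k=N_\star^{-1}(w_k^\star-\Delta s^\star_{k-1})$ is a stable causal filter of $w^\star$. The covariance of $(w_1^\star,\dots,w_t^\star)$ thus has such a bound. The map from $w$ to $\eta$ in (A.14) has the bounded right inverse $w_k=(G_0\eta_k,\eta_k)$, which transfers the bound to $\eta$.

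Let $\mathcal G_t$ be the $\sigma$-algebra generated by $x_0,\eta_1,\dots,\eta_t$. The Gaussian regression formula and the independence of $x_0$ yield
$$
\mathbb E\big\|\mathbb E[\lambda_t|\mathcal G_t]\big\|^2\le c\vartheta^{2t}.\tag{A.16}
$$

*The lower bound.* Let $\pi$ be any policy with $J_T(\pi,\mathbb Q^\star)<\infty$, and denote its signals by $x,u,r$. Run the observer along this trajectory from $\bar x_0=x_0$. Run it also along $(x^\star,u^\star)$ from $\bar x_0^\star=0$. Both runs have the same $\bar e$ and $\eta$. By induction, $u_t,\bar x_t,u_t^\star$ and $\bar x_t^\star$ are $\mathcal G_t$-measurable. Hence so are
$$
p_t=x_t-x_t^\star=\bar x_t-\bar x_t^\star,\qquad f_t=u_t-u_t^\star-K_0p_t.
$$
These satisfy $p_0=x_0$, $p_{t+1}=A_0p_t+Bf_t$ and $r_t=r_t^\star+r_t'$.

Put $a^2=\sum_{t<T}\mathbb E\|r_t'\|^2$, and choose $L_1$ such that $A-L_1Q^{1/2}$ is stable. Then
$$
p_{t+1}=(A-L_1Q^{1/2})p_t+L_1Q^{1/2}p_t+B(u_t-u_t^\star),
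$$
and the last two terms are linear in $r'_t$. It follows that
$$
\sum_{t\le T}\mathbb E\|p_t\|^2+\sum_{t<T}\mathbb E\|f_t\|^2\le c(1+a^2).
$$
The sequence $\mu_t$ is bounded in $L^2$, and $\mathbb E[\lambda_t^\top f_t]=\mathbb E\big[\mathbb E[\lambda_t|\mathcal G_t]^\top f_t\big]$. By (A.15), (A.16) and the Cauchy–Schwarz inequality,
$$
\begin{aligned}
J_T(\pi,\mathbb Q^\star)&=\sum_{t<T}\mathbb E\|r_t^\star\|^2+a^2+2\,\mathbb E\Big[\mu_0^\top p_0-\mu_T^\top p_T+\sum_{t<T}\lambda_t^\top f_t\Big]\\
&\ge TJ^\star+a^2-c(1+a)\ \ge\ TJ^\star-c'.
\end{aligned}
$$
This is the second inequality in (7). ∎

### A.3 Proof of Theorem 3.3

Consider a controller of order $n$ and a matrix $\Pi$ of the form (A.11), with $P\succ0$ and $L$ invertible. Following [19], put
$$
X=P^{-1},\qquad Y=P+L^\top L,\qquad\Omega=\begin{bmatrix}X&I\\LX&0\end{bmatrix},
$$
and relate $(F,G,K)$ to $(\hat F,\hat G,\hat K)$ through the bijection (9). Then $\Omega$ is invertible, and $\Omega^\top\Pi=\begin{bmatrix}I&0\\Y&-L^\top\end{bmatrix}$. Multiplying out gives
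$$
\Omega^\top\Pi\Omega=\mathbf P,\qquad\Omega^\top\Pi\mathcal A\Omega=\mathbf A,\qquad\Omega^\top\Pi\mathcal B=\mathbf B,\qquad\mathcal C\Omega=\mathbf C.
$$
By a congruence and Schur complements, (8) is equivalent to the strict versions of (A.5) and (A.6).

Every feasible point of (8) has $\mathbf P\succ0$, that is, $Y\succ X^{-1}\succ0$. It therefore defines a controller with a strict certificate and $\Pi\succ0$. This controller is stabilizing, it obeys (A.9), and the objective value is at least $J^\star$.

Conversely, pad $\pi^\star$ to order $n$ with states that are set to zero at every step, and pad its certificate with zeros. The padded controller is stabilizing, so it also has a strict certificate with $\Pi\succ0$, as in the proof of Lemma A.4. Convex combinations of the two certificates are strict and have values arbitrarily close to $J^\star$. A small perturbation makes $\Pi_{\xi x}$ invertible, and a change of controller coordinates makes $\Pi_{\xi\xi}=I$. Then $\Pi$ has the form (A.11) with $P\succ0$ and $L$ invertible, which yields a feasible point of (8). ∎

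### A.4 Proof of Theorem 4.1

Let $\mathcal K$ be the closed convex set of pairs $V\succeq0$, $S\succeq0$ with $\mathbb B(S,MVM^\top+W)\le\rho$.

*Existence.* Choose $G_0$ such that $F_0=D_{G_0}M=A-G_0H$ is stable, and solve $\Lambda_0=F_0^\top\Lambda_0F_0+I$. Put $\Phi_0=D_{G_0}^\top\Lambda_0D_{G_0}$. By Minkowski's inequality, every feasible point of (10) satisfies
$$
\langle\Lambda_0,V\rangle^{1/2}\le\langle\Phi_0,S\rangle^{1/2}\le\langle\Phi_0,MVM^\top+W\rangle^{1/2}+c\le\big(1-\|\Lambda_0\|^{-1}\big)^{1/2}\langle\Lambda_0,V\rangle^{1/2}+c'.
$$
The feasible set is therefore compact, and a maximizer $(V^\star,S^\star)$ exists. Put $\Sigma^\star=MV^\star M^\top+W$.

*Part (iii).* The point $(0,W)\in\mathcal K$ satisfies $V\prec\mathcal V(S)$. By Lagrange duality there is a $\Lambda\succeq0$ with $\langle\Lambda,\mathcal V(S^\star)-V^\star\rangle=0$ and
$$
\operatorname{Tr}V+\langle\Lambda,\mathcal V(S)-V\rangle\le J^{\rm f}\qquad\forall(V,S)\in\mathcal K,\tag{A.17}
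$$
with equality at $(V^\star,S^\star)$. Take $V=k\,aa^\top$ and $S=MVM^\top+W$ for an arbitrary vector $a$, and let $k\to\infty$. This shows that $\Lambda\succeq I$, and hence $V^\star=\mathcal V(S^\star)$. Fixing $V=V^\star$ in (A.17) proves (iii).

*Nondegeneracy.* We have $\langle\Lambda,\mathcal V(S)\rangle=\min_G\langle D_G^\top\Lambda D_G,S\rangle$. The function being minimized is linear in $S$ and convex in $G$. It is coercive in $G$ at $S=\Sigma^\star\succ0$, and the ball around $\Sigma^\star$ is compact and convex. By the minimax theorem there is a $G$ for which $S^\star$ maximizes $\langle D_G^\top\Lambda D_G,S\rangle$ over this ball. Lemma A.1 gives $S^\star\succ0$.

*Part (i).* Write $D=D_{G^\star}$. The map $\mathcal V$ is differentiable at $S^\star$, and its linearization there is $S\mapsto DSD^\top$. The first-order optimality condition for (A.17) reads
$$
\operatorname{Tr}V+\langle\Lambda,DSD^\top-V\rangle\le J^{\rm f}\qquad\forall(V,S)\in\mathcal K.\tag{A.18}
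$$
The same test pairs as above give $I+(DM)^\top\Lambda(DM)\preceq\Lambda$. Thus $DM=A-G^\star H$ is stable.

*Upper bound in (ii).* Fix $\mathbb Q\in\mathcal Q$. Let $U_t$ and $S_t$ be the second moment matrices of $x_t-\hat x_t$ and $z_t-M\hat x_{t-1}$, which are finite by induction. Then $U_0=V_0$ and $U_t=DS_tD^\top$. Given $Y_{t-1}$, the vector $M\hat x_{t-1}$ is a constant. By (1), the conditional second moment matrices of $z_t-M\hat x_{t-1}$ under $\mathbb Q_{z_t|Y_{t-1}}$ and under $\mathbb P_{z_t|Y_{t-1}}$ are within $\mathbb B$-distance $\rho$. Jensen's inequality gives $(U_{t-1},S_t)\in\mathcal K$. Summing (A.18) over $t$ and using $\Lambda\succeq I$, we obtain
$$
\sum_{t=1}^T\operatorname{Tr}U_t\le TJ^{\rm f}+\langle\Lambda-I,V_0\rangle.
$$

*Lower bound in (ii).* Choose $\epsilon\in(0,1)$ with $\epsilon\Sigma^\star\preceq W$, and let $\tau_t=1-(1-\epsilon)^t$. Starting from $V_0$, define
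$$
\Sigma_t=MV_{t-1}M^\top+W,\qquad S_t=\tau_tS^\star+(\Sigma_t-\tau_t\Sigma^\star),\qquad V_t=\mathcal V(S_t).
$$
We show by induction that $V_t\succeq\tau_tV^\star$. This holds for $t=0$. If it holds for $t-1$, then
$$
\Sigma_t\succeq\tau_{t-1}\Sigma^\star+(1-\tau_{t-1})W\succeq\tau_t\Sigma^\star.
$$
Hence $S_t\succeq\tau_tS^\star\succ0$ and $V_t\succeq\tau_tV^\star$. Adding a common independent normal vector to an optimal coupling also shows that $\mathbb B(S_t,\Sigma_t)\le\sqrt{\tau_t}\,\rho\le\rho$.

We construct $\mathbb Q^\star$ recursively. Suppose that $x_{t-1}$ given $Y_{t-1}$ has distribution $\mathcal N(\bar x_{t-1},V_{t-1})$, with $\bar x_{t-1}$ affine in $Y_{t-1}$. Draw $w\sim\mathcal N(0,W)$ independently. Let $z_t-M\bar x_{t-1}$ be the image of $M(x_{t-1}-\bar x_{t-1})+w$ under the linear optimal transport map from $\mathcal N(0,\Sigma_t)$ to $\mathcal N(0,S_t)$. Then $z_t$ given $Y_{t-1}$ has distribution $\mathcal N(M\bar x_{t-1},S_t)$, which is within distance $\rho$ of the pseudo-nominal distribution. Moreover, $x_t$ given $Y_t$ is normal with an affine mean and covariance $V_t$.

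Thus $\mathbb Q^\star$ is Gaussian and belongs to $\mathcal Q$. Under $\mathbb Q^\star$, the total error of any estimator is at least
$$
\sum_{t=1}^T\operatorname{Tr}V_t\ge J^{\rm f}\sum_{t=1}^T\tau_t\ge TJ^{\rm f}-J^{\rm f}/\epsilon.\qquad∎
$$
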